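\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Succ}{Succ}
\DeclareMathOperator{\acc}{acc}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sC}{\mathbb C}
\newcommand{\sD}{\mathbb D}
\newcommand{\sF}{\mathbb F}
\newcommand{\sM}{\mathbb M}
\newcommand{\sS}{\mathbb S}
\newcommand{\sW}{\mathbb W}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}

\title{Cores over finitely homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

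\begin{document}

\begin{abstract}
We prove, with no Ramsey assumption, that the class of structures interpretable in homogeneous structures with a finite signature is closed under taking model-complete cores. Finite boundedness can be lost: some finite-signature reduct of a finitely bounded homogeneous structure has a model-complete core which no finitely bounded homogeneous structure interprets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model-complete cores}
An $\omega$-categorical structure is a \emph{model-complete core} if each of its endomorphisms agrees on each finite set with an automorphism. Bodirsky~\cite{Cores} showed that every $\omega$-categorical structure $\sA$ is homomorphically equivalent to such a structure $\sA'$, which is unique up to isomorphism. The analogue for embeddings is Saracino's \emph{model companion}~\cite{Saracino}.

Since $\sA$ and $\sA'$ have the same constraint satisfaction problem, the study of that problem usually begins by replacing $\sA$ with $\sA'$. One would like this step to stay within the class of structures under consideration. Call a structure \emph{finitely homogeneous} if it is homogeneous and has a finite relational signature. The standard class for constraint satisfaction consists of the finite-signature first-order reducts of finitely bounded homogeneous structures~\cite{Book}. The second item below is Question~1 of Mottet and Pinsker~\cite{MP}.

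\begin{question}\label{quest:main}
Let $\sA$ be a first-order reduct of a finitely homogeneous structure $\sB$, and let $\sA'$ be its model-complete core.
\begin{enumerate}
\item Is $\sA'$ a first-order reduct of a finitely homogeneous structure, or at least interpretable in one?
\item If $\sB$ is finitely bounded, is $\sA'$ a first-order reduct of a finitely bounded homogeneous structure?
\end{enumerate}
\end{question}

\subsection{The Ramsey hypothesis}
The main theorem of~\cite{MP} answers both items positively when $\sB$ is Ramsey. In that case $\sA'$ is a first-order reduct of a homogeneous Ramsey substructure of $\sB$, and this substructure is finitely bounded if $\sB$ is. At the time, it was conceivable that the hypothesis could always be met by expanding $\sB$. Bodirsky, Hubi\v{c}ka and Kone\v{c}n\'y~\cite{BHK} have since found a finitely bounded homogeneous structure, made of two binary trees, with no $\omega$-categorical Ramsey expansion.

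Carnevale, Feller, Karl and Pinsker~\cite{CFKP} developed that example into a counterexample to Thomas' conjecture. In their introduction they also announce that similar techniques give a negative answer to Question~\ref{quest:main}(2). The version cited here contains no proof or further details of this.

On the positive side, Bodirsky, Bodor and Marimon~\cite{BBM} proved that many model-theoretic properties pass from $\sA$ to $\sA'$, and that $\sA'$ is \emph{trace definable} in $\sA$, a weakening of interpretability due to Walsberg~\cite{Walsberg}. They also showed that neither the structures interpretable in $(\N;=)$ nor those interpretable in $(\Q;<)$ are closed under taking model-complete cores. A structure is \emph{finitely homogenizable} if it is interdefinable with a finitely homogeneous one, and they record the following problem from~\cite{Book} as open.

\begin{question}[Question~1.1 in~\cite{BBM}]\label{quest:homogenizable}
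Can a finitely homogenizable structure have a model-complete core which is not finitely homogenizable?
\end{question}

\subsection{Results}
Our first theorem needs no Ramsey hypothesis. We say that algebraic closure has \emph{bounded arity} in a structure if there is $r\geq1$ such that every element algebraic over a finite set is algebraic over at most $r$ elements of that set. This holds, for example, if there is no algebraicity.

\begin{theorem}\label{thm:main}
Let $\sA$ be interpretable in a finitely homogeneous structure $\sB$ whose relations have arity at most $k$, where $k\geq2$. Let $\sA'$ be the model-complete core of $\sA$.
\begin{enumerate}
\item $\sA'$ is interpretable in a finitely homogeneous structure whose relations have arity at most $k+2$.
\item If algebraic closure has bounded arity in $\sA'$, then $\sA'$ is a first-order reduct of a finitely homogeneous structure.
\item Suppose that $\sA$ is a first-order reduct of $\sB$, that $\sB$ is finitely bounded, and that $\sA'$ is finitely homogenizable. Then $\sA'$ is interpretable in a finitely bounded homogeneous structure. If $\sA'$ has no algebraicity, it is a first-order reduct of one.
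\end{enumerate}
\end{theorem}

The assumption on $\sA'$ in the third item cannot be dropped.

\begin{theorem}\label{thm:counter}
There is a first-order reduct $\sA$ of a finitely bounded homogeneous structure such that:
\begin{itemize}
\item $\sA$ has a finite signature and no algebraicity, and its model-complete core $\sA'$ is also its model companion;
\item $\sA'$ is not interpretable in any finitely bounded homogeneous structure.
\end{itemize}
\end{theorem}

In particular, Theorem~\ref{thm:counter} proves the statement announced in~\cite{CFKP}, for which we claim no priority. It goes beyond that statement in three ways. The signature is finite, so the failure occurs among the templates of constraint satisfaction problems. It occurs for model companions too. Finally, it cannot be repaired by allowing interpretations, although by Theorem~\ref{thm:main} interpretations do suffice for finite homogeneity.

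\begin{corollary}\label{cor:main}\leavevmode
\begin{enumerate}
\item Up to interdefinability, the model-complete cores of first-order reducts of finitely homogeneous structures are exactly the structures interpretable in finitely homogeneous structures.
\item If a first-order reduct of a finitely homogeneous structure has no algebraicity, then its model companion is again such a reduct without algebraicity.
\item The answer to Question~\ref{quest:homogenizable} is yes.
\end{enumerate}
\end{corollary}

One point of Question~\ref{quest:main} remains open: we do not know whether the hypothesis on algebraic closure in Theorem~\ref{thm:main}(2) is needed. By Corollary~\ref{cor:main}(1), this is equivalent to asking whether everything interpretable in a finitely homogeneous structure is a first-order reduct of one.

The proof of Theorem~\ref{thm:main} orders all pairs of elements, and lets the largest pair of a finite set store a certificate for the orbit of that set. An amalgam can then be certified afresh by its new pairs.

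For Theorem~\ref{thm:counter}, we simulate a counter machine by linear equations, and arrange that a finitely bounded homogeneous structure interpreting $\sA'$ would separate two computably inseparable sets. The underlying pair of trees is taken from~\cite{CFKP} with minor changes, and Lemma~\ref{lem:succ} is a recursive variant of the Separation Lemma proved there. Inseparable sets play a similar role in Myers' non-computable tilings~\cite{Myers}.

\section{Preliminaries}

Structures are relational and at most countable, and the domain of $\sA,\sB,\ldots$ is denoted by $A,B,\ldots$. We refer to~\cite{Hodges} for Fra\"iss\'e limits and the Ryll-Nardzewski theorem. Finite structures count as $\omega$-categorical. Definitions are first-order and have no parameters unless we say otherwise. In an $\omega$-categorical structure, the definable relations are those invariant under all automorphisms. A \emph{first-order reduct} of $\sB$ is a structure on $B$ whose relations are definable in $\sB$.

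An \emph{interpretation} of $\sA$ in $\sB$ is a surjection from a definable subset of some power $B^d$ onto $A$, under which the preimages of equality and of the relations of $\sA$ are definable in $\sB$. Every automorphism of $\sB$ then induces an automorphism of $\sA$.

A class of finite structures in a finite signature is \emph{finitely bounded} if, for some $l$, a finite structure belongs to the class exactly when all its substructures with at most $l$ elements do. A structure is finitely bounded if its \emph{age}, the class of finite structures embedding into it, is.

Let $\sM$ be $\omega$-categorical and let $F\subseteq M$ be finite. The \emph{algebraic closure} $\acl(F)$ is the union of the finite orbits of the pointwise stabiliser of $F$ in $\Aut(\sM)$. Its size is bounded in terms of $|F|$. We call $F$ \emph{closed} if $\acl(F)=F$, and $\sM$ has \emph{no algebraicity} if all finite sets are closed. We use Neumann's separation lemma (see~\cite{Cameron}): if $Y,Z$ are finite and all elements of $Y$ have infinite orbits under a permutation group, then some element of the group maps $Y$ to a set disjoint from $Z$.

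Let $\sA'$ be the model-complete core of $\sA$. Every homomorphism $\sA'\to\sA$ is an embedding, so we always regard $\sA'$ as a substructure of $\sA$. Endomorphisms of $\sA'$ preserve every orbit of tuples of $\Aut(\sA')$. Composing a homomorphism $\sA\to\sA'$ with a suitable automorphism of $\sA'$ therefore shows:
\begin{equation}\label{eq:retract}
\text{for every finite $F\subseteq A'$, some homomorphism $\sA\to\sA'$ fixes $F$ pointwise.}
\end{equation}
Suppose that the relations of $\sA$ include $\neq$ and are closed under complements. Then all homomorphisms between substructures of $\sA$ are embeddings, and $\sA'$ is the model companion of $\sA$. The model companion of an arbitrary $\sA$ is obtained by adding these relations, taking the model-complete core, and forgetting them again.

\section{The Proofs}

\subsection{Codes and covers}
The following two notions record what $\sA'$ inherits from $\sB$. The first is a variant of trace definability~\cite{Walsberg}, and Lemma~\ref{lem:code} parallels the trace definability result of~\cite{BBM}.

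\begin{definition}
Let $\sM$ be $\omega$-categorical.
\begin{itemize}
\item A \emph{code} for $\sM$ is a structure $\sS$ on $M$ with a finite signature such that every isomorphism between finite substructures of $\sS$ extends to an automorphism of $\sM$.
\item If $\sM$ is finitely homogeneous with signature $\tau$, then a \emph{bounded cover} of $\sM$ is a finitely bounded class, in a finite signature containing $\tau$, whose $\tau$-reducts form the age of $\sM$.
\end{itemize}
\end{definition}

A code need not be $\omega$-categorical, and a bounded cover need not have the amalgamation property.

\begin{lemma}\label{lem:code}
If $\sA$ is interpretable in a finitely homogeneous structure $\sB$ of arity at most $k\geq2$, then both $\sA$ and its model-complete core $\sA'$ have codes of arity at most $k$.
\end{lemma}
\begin{proof}
For each $a\in A$ choose a preimage $(a^1,\ldots,a^d)\in B^d$ under the interpretation. For each $m$-ary relation $R$ of $\sB$, including equality, and all $j_1,\ldots,j_m\in\{1,\ldots,d\}$, give $\sS$ the relation
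\[
\{(a_1,\ldots,a_m)\in A^m \mid (a_1^{j_1},\ldots,a_m^{j_m})\in R\}.
\]
If $f$ is an isomorphism between finite substructures of $\sS$, then $a^j\mapsto f(a)^j$ is a partial isomorphism of $\sB$. It extends to an automorphism of $\sB$, which induces an automorphism $\beta$ of $\sA$ extending $f$. Thus $\sS$ is a code for $\sA$.

Now suppose that the domain and range of $f$ lie in $A'$. By~\eqref{eq:retract} there is a homomorphism $h\colon\sA\to\sA'$ fixing the range of $f$ pointwise. The restriction of $h\circ\beta$ to $A'$ is an endomorphism of $\sA'$ extending $f$, so $f$ extends to an automorphism of $\sA'$. Hence $\sS$ induces a code for $\sA'$.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\sA$ be a first-order reduct of a finitely bounded homogeneous structure $\sB$. If its model-complete core $\sA'$ is interdefinable with a finitely homogeneous structure $\sM$, then $\sM$ has a bounded cover.
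\end{lemma}
\begin{proof}
Let the signatures $\tau$ of $\sM$ and $\tau'$ of $\sB$ be disjoint, and let $m\geq2$ bound the arities in $\tau$. Let $\sM^*$ be the expansion of $\sM$ by the restrictions to $A'$ of the relations of $\sB$. Let $\cK$ consist of the finite $(\tau\cup\tau')$-structures whose $\tau'$-reduct embeds into $\sB$, and whose substructures with at most $m$ elements embed into $\sM^*$. Then $\cK$ is finitely bounded and contains the age of $\sM^*$.

Conversely, take $\sD\in\cK$, an embedding $f$ of its $\tau'$-reduct into $\sB$, and a homomorphism $h\colon\sA\to\sA'$. Let $d$ be a tuple in $D$ of length at most $m$. Some tuple $a$ in $\sM^*$ satisfies the same atomic formulas as $d$, and some $\beta\in\Aut(\sB)$ maps $a$ to $f(d)$. As $h\circ\beta$ restricts to an endomorphism of $\sA'$, the tuples $a$ and $h(f(d))$ lie in the same orbit of $\Aut(\sA')=\Aut(\sM)$. So $h\circ f$ embeds the $\tau$-reduct of $\sD$ into $\sM$.
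\end{proof}

We remove algebraicity in the usual way (see, e.g.,~\cite{PRSS}). Let $\sM^+$ be the structure on $M\times\N$ whose relations are the preimages of those of $\sM$ under the projection to $M$, together with the kernel $\sim$ of that projection.

\begin{lemma}\label{lem:blowup}
Let $\sM$ be $\omega$-categorical. Then $\sM^+$ is $\omega$-categorical, has no algebraicity, and interprets $\sM$. If $\sM$ has a code of arity at most $k\geq 2$, then so does $\sM^+$. If $\sM$ is finitely homogeneous and has a bounded cover, then the same holds for $\sM^+$.
\end{lemma}
\begin{proof}
The automorphisms of $\sM^+$ are all the permutations which preserve $\sim$ and induce an automorphism of $\sM$. This gives the first sentence. It also shows that $\sS^+$ is a code for $\sM^+$ whenever $\sS$ is a code for $\sM$, and that $\sM^+$ is homogeneous if $\sM$ is.

Given a bounded cover $\cK$ of $\sM$, take the finite structures in which $\sim$ is an equivalence relation, every other relation is the preimage of a relation on the quotient, and the quotient belongs to $\cK$. They form a bounded cover of $\sM^+$.
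\end{proof}

\subsection{From certificates to homogeneity}
In this subsection, $\sM$ is $\omega$-categorical and comes with either a code $\sS$ or a bounded cover $\cK$, in a signature $\rho$. We define the \emph{certificates} on a finite set $F\subseteq M$.
\begin{itemize}
\item For a code, they are the $\rho$-structures on $F$ which are embedded into $\sS$ by the restriction of some automorphism of $\sM$.
\item For a bounded cover, they are the members of $\cK$ which expand the substructure of $\sM$ on $F$.
\end{itemize}
In both cases, the definitions give the following properties.
\begin{enumerate}
\item[(C1)] Every finite set has a certificate, and substructures of certificates are certificates.
\item[(C2)] Automorphisms of $\sM$ carry certificates to certificates.
\item[(C3)] Every isomorphism between certificates extends to an automorphism of $\sM$.
\end{enumerate}

Consider the signature with a $4$-ary symbol $\prec$, read as a binary relation on ordered pairs, and an $(m+2)$-ary symbol $R^*$ for each $m$-ary $R\in\rho$. For a structure $\sF$ in this signature and $e\in F^2$, let $\sF_e$ be the $\rho$-structure on $F$ in which $R(a)$ holds if and only if $R^*(e,a)$ holds in $\sF$.

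\begin{definition}
A \emph{decoration} of a finite set $F\subseteq M$ is a structure $\sF$ on $F$ in this signature such that:
\begin{itemize}
\item $\prec$ is a linear order on $F^2$;
\item if $S\subseteq F$ is non-empty and $e$ is the largest pair in $S^2$, then $\sF_e$ induces a certificate on $S$.
\end{itemize}
\end{definition}

Substructures of decorations are decorations, and automorphisms of $\sM$ carry decorations to decorations. An isomorphism between decorations maps the largest pair to the largest pair, so by (C3) it extends to an automorphism of $\sM$.

\begin{lemma}\label{lem:glue}
If decorations $\sF_1$ and $\sF_2$ agree on $F_1\cap F_2$, then some decoration of $F:=F_1\cup F_2$ extends both. Moreover, a decoration can be extended to any finite superset of its domain.
\end{lemma}
\begin{proof}
Call a pair in $F^2$ \emph{new} if it lies in neither $F_1^2$ nor $F_2^2$. The two given orders agree on $F_1^2\cap F_2^2$, so they extend to a linear order of $F_1^2\cup F_2^2$. Put the new pairs above all others, in any order.

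Fix a certificate on $F$. Let $R^*$ consist of its tuples in $\sF_1$ and in $\sF_2$, together with all $(e,a)$ such that $e$ is new and $R(a)$ holds in this certificate. The resulting structure induces $\sF_1$ on $F_1$ and $\sF_2$ on $F_2$.

Let $S\subseteq F$ be non-empty. If $S$ lies in $F_1$ or in $F_2$, then the condition on $S$ holds by assumption. Otherwise $S^2$ contains a new pair, so its largest pair is new, and the condition holds by (C1).

The last claim follows by adding one element at a time, since singletons have decorations by (C1).
\end{proof}

\begin{lemma}\label{lem:limit}
There is a structure $\sC$ on $M$, all of whose finite substructures are decorations, with the following properties.
\begin{enumerate}
\item Let $F\subseteq F'$ be closed in $\sM$, and let $\sF'$ be a decoration of $F'$ which agrees with $\sC$ on $F$. Then some $\alpha\in\Aut(\sM)$ fixes $F$ pointwise and embeds $\sF'$ into $\sC$.
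\item Every isomorphism between substructures of $\sC$ on closed sets extends to an automorphism of $\sC$.
\item $\sC$ is $\omega$-categorical, and $\sM$ is a first-order reduct of $\sC$.
\end{enumerate}
In particular, if $\sM$ has no algebraicity, then $\sC$ is finitely homogeneous.
\end{lemma}
\begin{proof}
We build $\sC$ as the union of a chain of decorations $\sD_0\subseteq\sD_1\subseteq\cdots$ of closed sets, treating each of the countably many instances of (1) at some stage. Suppose that $F\subseteq D_n$ and $\sF'$ are to be treated. Since $F$ is closed, Neumann's lemma gives $\alpha\in\Aut(\sM)$ fixing $F$ pointwise with $\alpha[F']\cap D_n=F$. By Lemma~\ref{lem:glue}, the decorations $\sD_n$ and $\alpha[\sF']$ have a common extension $\sD_{n+1}$. We can choose its domain to be closed and to contain the $n$-th element of $M$. This proves (1).

Let $f\colon F_1\to F_2$ be an isomorphism as in (2), and let $F_1'\supseteq F_1$ be closed. Extend $f$ to $\beta\in\Aut(\sM)$, and use $\beta$ to carry the decoration which $\sC$ induces on $F_1'$ to $\beta[F_1']$. The result agrees with $\sC$ on $F_2$, so (1) provides an automorphism $\alpha$. Then $\alpha\circ\beta$ extends $f$ to an isomorphism from $F_1'$ onto a closed set. Now (2) follows by back-and-forth.

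By (2), the $\Aut(\sC)$-orbit of a tuple is determined by the isomorphism type of its algebraic closure in $\sM$, with the structure induced by $\sC$ and the tuple distinguished. For tuples of a given length there are finitely many such types, so $\sC$ is $\omega$-categorical. An automorphism of $\sC$ agrees on every finite set with an automorphism of $\sM$. Hence $\Aut(\sC)\subseteq\Aut(\sM)$, which proves (3).
\end{proof}

\begin{lemma}\label{lem:acl}
If algebraic closure has bounded arity in $\sM$, then $\sC$ is finitely homogenizable.
\end{lemma}
\begin{proof}
Let $r$ witness bounded arity, and let $m\geq4$ bound the arities of $\sC$. It suffices to show that the $\Aut(\sC)$-orbit of a tuple is determined by the orbits of its subtuples of length at most $rm$. Indeed, the finitely many orbits of such short tuples then form a homogeneous structure interdefinable with $\sC$.

Let $a,b$ be tuples of equal length such that, for each set $J$ of at most $rm$ indices, some $\gamma_J\in\Aut(\sC)$ maps $a_J$ to $b_J$. Algebraic closures are taken in $\sM$. The map $\gamma_J$ sends $\acl(a_J)$ onto $\acl(b_J)$, and it preserves the linear order on $M$ given by $(x,x)\prec(y,y)$. As these sets are finite, $\gamma_I$ and $\gamma_J$ agree on $\acl(a_I)$ whenever $I\subseteq J$.

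The restrictions of $\gamma_I$ to $\acl(a_I)$, for $|I|\leq r$, therefore combine to a surjection $\acl(a)\to\acl(b)$. On any $m$ elements it agrees with some $\gamma_J$, so it is an isomorphism. It maps $a$ to $b$, and Lemma~\ref{lem:limit}(2) applies.
\end{proof}

\begin{lemma}\label{lem:bounded}
Suppose that $\sM$ has no algebraicity and that the certificates come from a bounded cover $\cK$. Then the expansion $\sC^*$ of $\sC$ by the relations of $\sM$ is homogeneous and finitely bounded.
\end{lemma}
\begin{proof}
Homogeneity follows from Lemma~\ref{lem:limit}. Let $\tau$ be the signature of $\sM$. We claim that a finite structure $\sD$ embeds into $\sC^*$ if and only if:
\begin{enumerate}
\item[(a)] $\prec$ is a linear order on $D^2$;
\item[(b)] if $S\subseteq D$ is non-empty and $e$ is the largest pair in $S^2$, then $\sD_e$ induces on $S$ a member of $\cK$, and $\sD_e$ and $\sD$ have the same $\tau$-relations on $S$.
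\end{enumerate}
The conditions are clearly necessary. If they hold, then (b) for $S=D$ lets us identify the $\tau$-reduct of $\sD$ with a substructure of $\sM$. The remaining relations form a decoration, and Lemma~\ref{lem:limit}(1) with $F=\emptyset$ embeds $\sD$ into $\sC^*$.

A failure of (a) involves at most six elements. Let $l$ witness finite boundedness of $\cK$ and bound the arities in $\tau$. If (b) fails for $S$ and $e$, then the failure is visible on some $S_0\subseteq S$ with $|S_0|\leq l$. Adding the entries of $e$ to $S_0$ gives a set of at most $l+2$ elements whose largest pair is still $e$, and for which (b) fails.
\end{proof}

\subsection{From trees to linear equations}
We turn to Theorem~\ref{thm:counter}. Order $\Q^2$ in two ways:
\begin{align*}
(r,s)<_1(r',s')&\iff r<r', \text{ or } r=r'\text{ and } s<s';\\
(r,s)<_2(r',s')&\iff r<r', \text{ or } r=r'\text{ and } s>s'.
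\end{align*}
Let $L_1,L_2$ be disjoint copies of the set of finite subsets of $\Q^2$. We identify these subsets with their characteristic functions into $\Z_2$. The \emph{split} $\delta(x,x')$ of distinct $x,x'\in L_j$ is the $<_j$-least element of $x\triangle x'$. Let $T:=\Q\times\N$, and write $\hat t$ for the first coordinate of $t\in T$.

A \emph{name} is either an element $t\in T$, or a triple $(x,x',i)$ where $x,x'$ are distinct elements of the same $L_j$ and $i\in\{1,2\}$. Its \emph{value} is $\hat t$ in the first case, and the $i$-th coordinate of $\delta(x,x')$ in the second. There are five kinds of names: the elements of $T$, and one kind for each pair $(j,i)$.

\begin{definition}
The structure $\sW$ has domain $T\cup L_1\cup L_2$ and unary relations $T,L_1,L_2$. For any two kinds of names, it also has a relation of arity at most four which says that the value of a name of the first kind is at most the value of a name of the second.
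\end{definition}

The next lemma is proved as in~\cite{BHK,CFKP}.

\begin{lemma}\label{lem:W}
The structure $\sW$ is finitely bounded and homogeneous, and has no algebraicity.
\end{lemma}
\begin{proof}
Consider the following conditions on a finite structure in this signature.
\begin{itemize}
\item The sets $T,L_1,L_2$ partition the domain.
\item The other relations hold only between names, and define a linear preorder on the names in which $(x,x',i)$ and $(x',x,i)$ are equivalent.
\item Among the three splits of three distinct elements of $L_j$, exactly two attain the $<_j$-minimum. Here splits are read as pairs of classes of the preorder.
\end{itemize}
These conditions involve at most six elements at a time, and they hold in $\sW$. It thus suffices to prove the following: if $\sF$ satisfies them and $x\in F$, then every embedding $f$ of $F\setminus\{x\}$ into $\sW$ extends to $\sF$ in infinitely many ways.

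The embedding $f$ assigns values to the names not involving $x$. Extend this assignment to a strictly increasing map from all classes of names to $\Q$, and thereby regard the splits of $\sF$ as elements of $\Q^2$. If $x\in T$, send it to any unused element of $T$ with the assigned value. If $x$ is the only element of $F$ in $L_j$, send it anywhere in $L_j$.

Otherwise, let $x\in L_j$ and choose $a\neq x$ in $F\cap L_j$ such that $\ell:=\delta(x,a)$ is $<_j$-maximal. Put $f(x):=f(a)\triangle\{\ell,\ell'\}$ for any $\ell'>_j\ell$, so that $\delta(f(x),f(a))=\ell$. Let $b$ be a third element of $F\cap L_j$. If $\delta(x,b)<_j\ell$, then $\delta(a,b)=\delta(x,b)$. If $\delta(x,b)=\ell$, then $\delta(a,b)>_j\ell$. In both cases $\delta(f(x),f(b))=\delta(x,b)$, as required.
\end{proof}

We will represent the content $n$ of a counter by a formal sum of elements of $U:=W^3$. The elements of $O:=T^3$ represent zero.

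Define a relation $\Succ(u;u_1,u_2,u_3,u_4)$ on $U$ as follows. It holds if there are distinct $x_0,x_1\in L_1$, distinct $y_0,y_1\in L_2$, and $t\in T$ such that $u_1,\ldots,u_4$ are the triples $(x_a,y_b,t)$ for $a,b\in\{0,1\}$, the splits $\delta(x_0,x_1)$ and $\delta(y_0,y_1)$ both equal $(\hat t,s)$ for some $s$, and
\begin{itemize}
\item either $s=\hat t$ and $u\in O$,
\item or $s<\hat t$ and $u=(x_0,y_0,t')$ for some $t'\in T$ with $\hat t'=s$.
\end{itemize}
This relation is definable in $\sW$.

\begin{lemma}\label{lem:succ}\leavevmode
\begin{enumerate}
\item There is a map $\wt$ from $U$ to the polynomial ring $\Z_2[z]$ which equals $1$ on $O$ and satisfies $\sum_i\wt(u_i)=z\cdot\wt(u)$ whenever $\Succ(u;u_1,\ldots,u_4)$.
\item There is a computable sequence of finite sets $D_n\subseteq U$ such that $D_0$ is a singleton in $O$, and $D_{n+1}$ is partitioned into quadruples $u_1,\ldots,u_4$ with $\Succ(u;u_1,\ldots,u_4)$, one for each $u\in D_n$.
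\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in L_1$, $y\in L_2$ and $r\in\Q$, put
\[
w(x,y,r):=z\Big(x(r,r)\,y(r,r)+\sum_{s<r}x(r,s)\,y(r,s)\,w(x,y,s)\Big).
\]
The recursion terminates because $x$ is finite. The value $w(x,y,r)$ depends only on those elements of $x$ and $y$ whose first coordinate is at most $r$. Let $\wt(x,y,t):=w(x,y,\hat t)$ on $L_1\times L_2\times T$, and let $\wt$ be $1$ elsewhere.

Take $x_a,y_b,t,s$ as in the definition of $\Succ$, and put $r:=\hat t$. The sets $x_0,x_1$ agree on all pairs with first coordinate below $r$, and so do $y_0,y_1$. Hence, for $s'<r$, the polynomial $w_{s'}:=w(x_a,y_b,s')$ does not depend on $a,b$. With $w_r:=1$ we get
\[
\sum_{a,b}\wt(x_a,y_b,t)=z\sum_{s'\leq r}(x_0+x_1)(r,s')\cdot(y_0+y_1)(r,s')\cdot w_{s'}.
\]
The first factor in the sum vanishes for $s'<s$, the second vanishes for $s'>s$, and both are $1$ for $s'=s$. The right-hand side is thus $zw_s=z\cdot\wt(u)$, proving (1).

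For (2), let $t_n:=(n,0)\in T$, let $\ell_1:=(1,1)$, and let $\ell_n:=(n,n-1)$ for $n\geq2$. Put $D_0:=\{(t_0,t_0,t_0)\}$ and, for $n\geq 1$,
\[
D_n:=\{(x,y,t_n)\in L_1\times L_2\times T\mid x,y\subseteq\{\ell_1,\ldots,\ell_n\}\}.
\]
The set $D_1$ is a quadruple for the element of $D_0$. The quadruple for $(x,y,t_n)$ is $\{x,x\cup\{\ell_{n+1}\}\}\times\{y,y\cup\{\ell_{n+1}\}\}\times\{t_{n+1}\}$.
\end{proof}

A \emph{two-counter machine} has a finite set $P$ of states, including a start state $p_0$ and halting states $h_0,h_1$. Each non-halting state carries one instruction for one of the two counters, of one of two forms:
\begin{itemize}
\item add one and go to $p'$;
\item if the counter is zero, go to $p'$; otherwise subtract one and go to $p''$.
\end{itemize}
By Minsky's theorem~\cite{Minsky}, for every partial computable function $f$ with values in $\{0,1\}$ there is such a machine which leads from $(p_0,2^n,0)$ to $(h_c,0,0)$ exactly when $f(n)=c$. Choose $f$ with no total computable extension, fix the corresponding machine, and let
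\[
K_c:=\{n\mid \text{the machine leads from $(p_0,n,0)$ to $(h_c,0,0)$}\}.
\]
Then no decidable set contains $K_1$ and is disjoint from $K_0$.

We define a system of linear equations over $\Z_2$ in the set of variables $X:=P\times U\times U$. For a state $p$ whose instruction concerns the first counter, and for every $u'\in U$, we take the following equations. If the instruction is of the first form, they are
\[
[p,u,u']+\textstyle\sum_i[p',u_i,u']=0\qquad\text{whenever }\Succ(u;u_1,\ldots,u_4).
\]
If it is of the second form, they are
\begin{align*}
[p,u,u']+[p',u,u']&=0&&\text{whenever }u\in O,\\
\textstyle\sum_i[p,u_i,u']+[p'',u,u']&=0&&\text{whenever }\Succ(u;u_1,\ldots,u_4).
\end{align*}
The second counter is treated symmetrically. Finally, we take the equations $[h_c,u,u']=c$ for $c\in\{0,1\}$ and $u,u'\in O$.

Identify an equation with its form together with the tuple of elements of $W$ which occur in it. Both $X$ and the set $E$ of equations are then finite disjoint unions of quantifier-free definable sets of tuples. A relation on such unions stands for finitely many relations on $W$, and a function into $\Z_2$ is identified with the preimage of $1$.

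For $q\in E$, let $\partial q\in\Z_2X$ be the left-hand side of $q$, and let $\eps(q)\in\Z_2$ be its right-hand side. Here $\Z_2X$ is the vector space with basis $X$. We extend all maps on $X$ and $E$ linearly in each argument. Embeddings between substructures of $\sW$ commute with $\partial$ and preserve $\eps$.

\begin{lemma}\label{lem:system}
There is a map $\lambda\colon X\to\Z_2$ with $\lambda\circ\partial=\eps$. Moreover, there is a computable sequence of vectors $e_n\in\Z_2X$ such that, whenever $n\in K_c$, some $v\in\Z_2E$ satisfies $\partial v=e_n$ and $\eps(v)=c$.
\end{lemma}
\begin{proof}
Let $\acc(p,m,m')$ be $1$ if the machine leads from $(p,m,m')$ to $(h_1,0,0)$, and $0$ otherwise. Write $\wt_m(u)$ for the coefficient of $z^m$ in $\wt(u)$, and put
\[
\lambda([p,u,u']):=\sum_{m,m'}\wt_m(u)\,\wt_{m'}(u')\,\acc(p,m,m').
\]
The function $\acc$ is unchanged by a step of the machine, and $\acc(h_c,0,0)=c$. By Lemma~\ref{lem:succ}(1), summing over a quadruple $u_1,\ldots,u_4$ shifts the coefficients of $\wt(u)$ by one. For example,
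\[
\sum_i\lambda([p',u_i,u'])=\sum_{m,m'}\wt_m(u)\,\wt_{m'}(u')\,\acc(p',m+1,m'),
\]
which equals $\lambda([p,u,u'])$ if $p$ adds one to the first counter and goes to $p'$. The equations for subtraction hold in the same way. The remaining equations hold because $\wt$ is $1$ on $O$.

To a configuration associate the vector
\[
\langle p,m,m'\rangle:=\sum_{u\in D_m,\ u'\in D_{m'}}[p,u,u'].
\]
By Lemma~\ref{lem:succ}(2), the sum of the vectors of two consecutive configurations is a sum of left-hand sides of equations with right-hand side $0$. Also, $\langle h_c,0,0\rangle$ is the left-hand side of an equation with right-hand side $c$. Adding along the run shows that $e_n:=\langle p_0,n,0\rangle$ is as required.
\end{proof}

\subsection{From linear equations to cores}
Add finitely many relation symbols to the signature of $\sW$, standing for functions
\[
\mu\colon X\to\Z_2,\qquad \sigma\colon X\times X\to\Z_2,\qquad \kappa\colon E\times W\to\Z_2.
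\]
By Lemma~\ref{lem:W}, the age of $\sW$ has strong amalgamation. So the class of all expansions of its members by arbitrary such relations is a finitely bounded strong amalgamation class. Its Fra\"iss\'e limit $\sB$ is finitely bounded and homogeneous, and has no algebraicity. The reduct of $\sB$ to the signature of $\sW$ has the extension property for the age of $\sW$, so we may take $\sB$ to be an expansion of $\sW$. Every expansion of $\sW$ to the new signature embeds into $\sB$.

For $\xi\in X$ and $q\in E$, put $\theta(\xi,q):=\sigma(\xi,\partial q)+\mu(\xi)\eps(q)$.

\begin{definition}
The relations of $\sA$ are those of $\sW$, equality, the relations
\begin{align*}
R_c&:=\{(q,\eta,d)\in E\times X\times W\mid \kappa(q,d)=1,\ \mu(\partial q)=\eps(q),\ \sigma(\partial q,\eta)=c\},\\
R'_c&:=\{(\xi,q)\in X\times E\mid \theta(\xi,q)=c\}
\end{align*}
for $c\in\{0,1\}$, and the complements of all of these.
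\end{definition}

Thus $\sA$ is a first-order reduct of $\sB$ with a finite signature and no algebraicity. Its model-complete core $\sA'$ is its model companion, and the maps in~\eqref{eq:retract} are embeddings.

The function $\mu$ violates many equations. The next lemma shows that a self-embedding of $\sA$ can repair all of them.

\begin{lemma}\label{lem:repair}
There is a self-embedding $g$ of $\sA$ such that $\mu(\partial q)=\eps(q)$ for every equation $q$ whose entries lie in the range of $g$.
\end{lemma}
\begin{proof}
Take $\lambda$ from Lemma~\ref{lem:system}, and expand $\sW$ to a structure $\sB^*$ by
\[
\mu^*:=\lambda,\qquad \sigma^*(\xi,\eta):=\sigma(\xi,\eta)+(\mu(\xi)+\lambda(\xi))\lambda(\eta),
\]
with $\kappa^*(q,d):=\kappa(q,d)$ if $\mu(\partial q)=\eps(q)$, and $\kappa^*(q,d):=0$ otherwise. We claim that the definition of $\sA$ gives the same structure in $\sB^*$ as in $\sB$.

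If $\mu(\partial q)\neq\eps(q)$, then $R_c(q,\eta,d)$ fails in both. If $\mu(\partial q)=\eps(q)$, then $\mu(\partial q)+\lambda(\partial q)=0$. So $\sigma^*(\partial q,\eta)=\sigma(\partial q,\eta)$, and again $R_c(q,\eta,d)$ is unchanged. The relations $R_c'$ are unchanged because
\[
\sigma^*(\xi,\partial q)+\mu^*(\xi)\eps(q)=\sigma(\xi,\partial q)+(\mu(\xi)+\lambda(\xi))\eps(q)+\lambda(\xi)\eps(q)=\theta(\xi,q).
\]
Any embedding $g$ of $\sB^*$ into $\sB$ is therefore as required.
\end{proof}

Replacing $\sA'$ by its image under $g$, we may assume that $A'$ lies in the range of $g$. Let $X'$ and $E'$ be the sets of variables and equations with entries in $A'$. Then $\mu(\partial q)=\eps(q)$ for all $q\in E'$.

Let $a_n$ be a tuple listing the elements of $W$ which occur in $e_n$. A \emph{copy of $a_n$} is a tuple $a$ in $A'$ satisfying the same atomic formulas of $\sW$ as $a_n$. We write $e_n(a)\in\Z_2X'$ for the corresponding image of $e_n$. Copies exist, since $\sA$ embeds into $\sA'$.

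\begin{lemma}\label{lem:definable}
The function $\theta$ on $X'\times E'$ is definable in $\sA'$. Moreover, the following hold for $n\in K_c$.
\begin{enumerate}
\item For every copy $a$ of $a_n$, some $v\in\Z_2E'$ satisfies $\partial v=e_n(a)$ and $\eps(v)=c$.
\item There is a function $s$ into $\Z_2$, definable in $\sA'$ and defined on the pairs $(a,\eta)$ where $a$ is a copy of $a_n$ and $\eta\in X'$, such that
\begin{equation}\label{eq:solve}
s(a,\partial q)=\theta(e_n(a),q)+c\cdot\eps(q)\qquad\text{for all copies $a$ of $a_n$ and all $q\in E'$.}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
The relations $R_c'$ define $\theta$. By Lemma~\ref{lem:system} and the homogeneity of $\sW$, a vector $v$ as in (1) exists in $\Z_2E$. An embedding $\sA\to\sA'$ which fixes $a$ moves it into $\Z_2E'$. This proves (1).

Next we show that $(q,\eta)\mapsto\sigma(\partial q,\eta)$ on $E'\times X'$ is definable in $\sA'$. Let $b:=\sigma(\partial q,\eta)$. By the extension property of $\sB$, there is $d\in W$ with $\kappa(q,d)=1$, and then $R_b(q,\eta,d)$ holds. By~\eqref{eq:retract}, such a $d$ also exists in $A'$. On the other hand, $R_{1-b}(q,\eta,d)$ holds for no $d$. So the formula $\exists d\,R_1(q,\eta,d)$ defines the function.

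For (2), put $s(a,\eta):=\sigma(e_n(a),\eta)$. Take $v$ as in (1), and let $\alpha\in\Aut(\sA')$. Then $\partial(\alpha v)=e_n(\alpha a)$, so the previous paragraph gives
\[
s(\alpha a,\alpha\eta)=\sigma(\partial(\alpha v),\alpha\eta)=\sigma(\partial v,\eta)=s(a,\eta).
\]
Hence $s$ is definable in $\sA'$. Finally, $\mu(e_n(a))=\mu(\partial v)=\eps(v)=c$, so~\eqref{eq:solve} follows from the definition of $\theta$.
\end{proof}

\begin{lemma}\label{lem:nointerpretation}
No finitely bounded homogeneous structure interprets $\sA'$.
\end{lemma}
\begin{proof}
Suppose that $\sC$ is such a structure, and fix an interpretation. Call a relation on $A'$ \emph{$\sC$-definable} if its preimage is definable in $\sC$. All relations definable in $\sA'$ are $\sC$-definable.

We use two facts about $\sC$. First, its theory is decidable, even with finitely many parameters. Indeed, by homogeneity, the truth of $\exists x\,\varphi$ at a tuple can be decided recursively by running through the one-point extensions of that tuple in the age of $\sC$, and the age is decidable. Second, given an arity, we can compute a finite list of formulas which define all definable relations of that arity: take the disjunctions of complete quantifier-free types.

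Call $n$ \emph{$c$-solvable} if some $\sC$-definable function $s$ satisfies~\eqref{eq:solve}. This property is decidable. Given $n$, we can list the finitely many candidates for the preimage of $s$. For each candidate, we can compute a sentence of $\sC$ saying that it is the preimage of a function satisfying~\eqref{eq:solve}.

We claim that no $n$ is both $0$-solvable and $1$-solvable. Otherwise, let $s_0,s_1$ be witnesses, fix a copy $a$ of $a_n$, and put $\nu(\eta):=s_0(a,\eta)+s_1(a,\eta)$. Then $\nu(\partial q)=\eps(q)$ for all $q\in E'$, and the preimage of $\nu$ is definable in $\sC$ with parameters. So the set
\[
\{m\mid \nu(e_m(b))=1\text{ for some copy $b$ of $a_m$}\}
\]
is decidable. By Lemma~\ref{lem:definable}(1), if $m\in K_c$ then $\nu(e_m(b))=c$ for every copy $b$ of $a_m$. The set therefore contains $K_1$ and is disjoint from $K_0$. This is impossible, and the claim follows.

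By Lemma~\ref{lem:definable}(2), every $n\in K_c$ is $c$-solvable. In view of the claim, the decidable set of $1$-solvable numbers contains $K_1$ and is disjoint from $K_0$, a contradiction.
\end{proof}

\subsection{Summary of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:code}, $\sA'$ has a code of arity at most $k$. By Lemma~\ref{lem:blowup}, so does $(\sA')^+$, which has no algebraicity and interprets $\sA'$. Lemma~\ref{lem:limit} makes $(\sA')^+$ a first-order reduct of a finitely homogeneous structure of arity at most $k+2$. This proves (1).

For (2), apply Lemmas~\ref{lem:limit} and~\ref{lem:acl} to $\sA'$ itself.

For (3), let $\sM$ be finitely homogeneous and interdefinable with $\sA'$. It has a bounded cover by Lemma~\ref{lem:cover}, and so does $\sM^+$ by Lemma~\ref{lem:blowup}. Now apply Lemma~\ref{lem:bounded} to $\sM^+$, or to $\sM$ if it has no algebraicity.
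\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The structure $\sA$ of the preceding subsection satisfies the first item by construction, and the second by Lemma~\ref{lem:nointerpretation}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(1) One inclusion is Theorem~\ref{thm:main}(1). Conversely, let $\sM$ be interpretable in a finitely homogeneous structure. After adding all definable relations, we may assume that $\sM$ is a model-complete core. By Lemmas~\ref{lem:code}, \ref{lem:blowup} and~\ref{lem:limit}, $\sM^+$ is a first-order reduct of a finitely homogeneous structure. Without the relation $\sim$, it is homomorphically equivalent to $\sM$.

(2) Add $\neq$ and all complements to the given structure, and call the result $\sA$. By Theorem~\ref{thm:main}(2), it suffices to show that its model-complete core $\sA'$ has no algebraicity. Let $F\subseteq A'$ be finite, let $b\in A'\setminus F$, and let $h\colon\sA\to\sA'$ be an embedding fixing $F$ pointwise. As $\beta$ ranges over the automorphisms of $\sA$ which fix $F$ pointwise, $h(\beta(b))$ takes infinitely many values. Each $h\circ\beta$ restricts to an endomorphism of $\sA'$ fixing $F$ pointwise. So all these values lie in the orbit of $b$ under the pointwise stabiliser of $F$ in $\Aut(\sA')$.

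(3) Take $\sA$ from Theorem~\ref{thm:counter}, a first-order reduct of a finitely bounded homogeneous structure $\sB$. By Theorem~\ref{thm:main}(3), $\sA'$ is not finitely homogenizable.

Let $\pi\colon B\times\{0,1\}\to B$ be the projection, let $\sim$ be its kernel, and let $Y:=B\times\{1\}$. The relations $\sim$, $Y$, and $\pi^{-1}(R)$ for the relations $R$ of $\sB$ form a finitely homogeneous structure $\sD$. Define $\tilde\sA$ on the same domain by the following relations:
\begin{itemize}
\item $\sim$, $Y$, and the preimages under $\pi$ of the relations of $\sA$;
\item for each relation $R$ of $\sB$, the set $\tilde R$ of tuples which lie in $\pi^{-1}(R)$ or have an entry in $Y$.
\end{itemize}
A tuple lies in $\pi^{-1}(R)$ if and only if the $\sim$-equivalent tuple outside $Y$ lies in $\tilde R$. So $\tilde\sA$ is interdefinable with $\sD$, and hence finitely homogenizable.

The map $(b,j)\mapsto(b,1)$ retracts $\tilde\sA$ onto $Y$. There $\tilde\sA$ induces a copy of $\sA$, expanded only by equality and by full relations. The model-complete core of $\tilde\sA$ is thus interdefinable with a copy of $\sA'$, and is not finitely homogenizable.
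\end{proof}

\begin{thebibliography}{99}

\bibitem{Cores}
M.~Bodirsky.
Cores of countably categorical structures.
\emph{Logical Methods in Computer Science}, 3(1), 2007.

\bibitem{Book}
M.~Bodirsky.
\emph{Complexity of Infinite-Domain Constraint Satisfaction}.
Cambridge University Press, 2021.

\bibitem{BBM}
M.~Bodirsky, B.~Bodor, and P.~Marimon.
Taking model-complete cores.
arXiv:2512.21278.

\bibitem{BHK}
M.~Bodirsky, J.~Hubi\v{c}ka, and M.~Kone\v{c}n\'y.
A counterexample to the Ramsey expansion conjecture.
arXiv:2612.28215.

\bibitem{Cameron}
P.~J. Cameron.
\emph{Oligomorphic Permutation Groups}.
Cambridge University Press, 1990.

\bibitem{CFKP}
R.~Carnevale, R.~Feller, L.~Karl, and M.~Pinsker.
Encodings into finitely homogeneous structures: Thomas' conjecture.
arXiv:2612.46848.

\bibitem{Hodges}
W.~Hodges.
\emph{Model Theory}.
Cambridge University Press, 1993.

\bibitem{Minsky}
M.~L. Minsky.
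\emph{Computation: Finite and Infinite Machines}.
Prentice-Hall, 1967.

\bibitem{MP}
A.~Mottet and M.~Pinsker.
Cores over Ramsey structures.
\emph{Journal of Symbolic Logic}, 86:352--361, 2021.

\bibitem{Myers}
D.~Myers.
Nonrecursive tilings of the plane.~II.
\emph{Journal of Symbolic Logic}, 39:286--294, 1974.

\bibitem{PRSS}
M.~Pinsker, J.~Rydval, M.~Sch\"obi, and C.~Spiess.
Three fundamental questions in modern infinite-domain constraint satisfaction.
In \emph{MFCS 2025}, LIPIcs 345, 83:1--83:20, 2025.

\bibitem{Saracino}
D.~Saracino.
Model companions for $\aleph_0$-categorical theories.
\emph{Proceedings of the American Mathematical Society}, 39:591--598, 1973.

\bibitem{Walsberg}
E.~Walsberg.
Trace definability I: preservation and characterizations.
arXiv:2504.05566.

\end{thebibliography}

\end{document}
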